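\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{a4wide,amssymb}
\numberwithin{equation}{section}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}
\newcommand{\HH}{\mathbb H}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\DD}{\mathbb D}
\newcommand{\OO}{\mathcal O}
\newcommand{\pP}{\mathfrak p}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fS}{\mathfrak S}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Trd}{Trd}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{The groups acting on quaternionic fake quadrics}
\author{Claude}
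\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all groups that act faithfully on a quaternionic fake quadric. They are the subgroups of six groups, of orders $14$, $16$, $24$, $24$, $40$ and $48$. At most $24$ automorphisms preserve the two factors of the universal cover, as conjectured by D\v{z}ambi\'c and Roulleau. We then prove that exactly two quaternionic fake quadrics have more than $24$ automorphisms in all.
\end{abstract}
\maketitle

\section{Introduction}

A \emph{fake quadric} is a minimal complex surface of general type with $c_1^2=8$, $c_2=4$ and $p_g=0$. As in \cite{DR}, we call it \emph{quaternionic} if it has the form $X=\Gamma\backslash\HH^2$, where $\HH$ is the upper half plane and $\Gamma\subset\Aut(\HH)\times\Aut(\HH)$ is an irreducible, cocompact, torsion-free lattice. The automorphisms of $X$ whose lifts preserve each factor of $\HH^2$ form a subgroup $\Aut^+(X)$ of index at most $2$ in $\Aut(X)$. They are the automorphisms that act trivially on $H^2(X,\QQ)$.

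The first examples go back to Kuga and Shavel \cite{Sh}. D\v{z}ambi\'c \cite{Dz} found many more, and Linowitz, Stover and Voight \cite{LSV} listed the maximal lattices in which $\Gamma$ can lie. For fake quadrics covered by a product of curves, the automorphisms acting trivially on cohomology are determined in \cite{CF}.

Automorphisms of quaternionic fake quadrics were studied by D\v{z}ambi\'c and Roulleau \cite{DR}. They proved that fixed points are isolated, and they realised
\[
\ZZ/2,\quad (\ZZ/2)^2,\quad \DD_4,\quad \DD_6,\quad \DD_8,\quad \DD_{10}
\]
as $\Aut^+(X)$, the group denoted $\Aut(X)$ in their Section 4. Here $\DD_n$ is dihedral of order $2n$. They also found a group of order $24$, whose structure they left open, and conjectured that $24$ is the largest possible order.

Our aim is to settle this conjecture and to find all the groups that act.

\begin{thmA}\label{A}
Let $X$ be a quaternionic fake quadric. Then $\Aut^+(X)$ is isomorphic to one of
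\[
\ZZ/n,\quad \DD_n\quad (n\in\{1,2,\dots,8,10,12\}),\qquad \fA_4,\qquad \fS_4 .
\]
In particular $|\Aut^+(X)|\le 24$. Every non-cyclic group in this list is $\Aut^+(X)$ for some $X$.
\end{thmA}

The second result includes the automorphisms that exchange the factors. Let $F_{20}$ be the group of affine transformations of $\FF_5$. Let
\[
G_{48}=\ZZ/3\rtimes\langle x,y\mid x^8=y^2=1,\ yxy=x^3\rangle ,
\]
where both $x$ and $y$ act on $\ZZ/3$ by inversion.

\begin{thmA}\label{B}
A group acts faithfully by automorphisms on some quaternionic fake quadric if and only if it embeds in one of the following six groups.
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
$G$ & $|G|$ & $k$ & Norms of the ramified primes\\
\hline\hline
$\DD_7$ & $14$ & $\QQ(\cos(2\pi/7))$ & $13$\\ \hline
$\DD_8$ & $16$ & $\QQ(\sqrt2)$ & $2,\ 7$\\ \hline
$\fS_4$ & $24$ & $\QQ(\sqrt{17})$ & $2,\ 2$\\ \hline
$\ZZ/4\times\DD_3$ & $24$ & $\QQ(\sqrt2)$ & $2,\ 9$\\ \hline
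$\ZZ/2\times F_{20}$ & $40$ & $\QQ(\sqrt5)$ & $4,\ 5$\\ \hline
$G_{48}$ & $48$ & $\QQ(\sqrt3)$ & $2,\ 3$\\ \hline
\end{tabular}
\end{center}
Each $G$ is the full automorphism group of a fake quadric defined by a quaternion algebra over $k$ with the indicated ramification.
\end{thmA}

Thus the bound $24$ does not hold for the full group. We can describe all the exceptions.

\begin{thmA}\label{C}
Up to isomorphism, exactly two quaternionic fake quadrics have more than $24$ automorphisms. One has $40$ and the other has $48$.
\end{thmA}

Both surfaces appear in \cite{DR}, with their $20$ and $24$ factor-preserving automorphisms. We do not determine which proper subgroups of the six groups occur as the whole of $\Aut(X)$. We also do not treat lattices $\Gamma$ that themselves exchange the factors, which are allowed in \cite{LSV}.

The proofs need neither the list in \cite{LSV} nor any congruence hypothesis on $\Gamma$. The main tool is the three-dimensional space $V$ of automorphic forms of weight $(4,2)$. The rigidity of $X$ allows us to compute the character of $V$, and this embeds $\Aut^+(X)$ in $\mathrm{SO}(3)$. This step extends a remark of Reid, reported in \cite{DR}, that rigidity excludes $(\ZZ/2)^3$. An automorphism of large order makes the divisor of an eigenvector in $V$ too singular for its number of tangencies with the natural foliations of $X$. The group $\fA_5$ is excluded using a flat bundle attached to a ramified real place.

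Sections 2 and 3 contain general facts on the surfaces and on fixed points. The examples are constructed in Section 4. Theorems \ref{A} and \ref{B} are proved in Section 5, and Theorem \ref{C} in Section 6.

\section{Generalities on quaternionic fake quadrics}

Let $X=\Gamma\backslash\HH^2$ be a quaternionic fake quadric. By \cite{Ma} and \cite{Bo}, there are a totally real field $k$ of degree $d\ge2$ and a division quaternion algebra $B$ over $k$, split at exactly two real places $\rho_1,\rho_2$, such that every lattice of $\Aut(\HH)^2$ containing $\Gamma$ lies in $B^+/k^*$. Here $B^+$ is the group of elements of totally positive reduced norm. Both projections $B^+/k^*\to\Aut(\HH)$ are injective.

For a lattice $\Delta\subset B^+/k^*$, put $\chi(\Delta)=\operatorname{vol}(\Delta\backslash\HH^2)/16\pi^2$. A torsion-free lattice defines a fake quadric exactly when $\chi=1$ \cite{Sh}. Let $\widetilde\Delta\subset(B\otimes_k\bar k)^*$ be the group of elements $\pm x/\sqrt{\Nrd x}$, with $x$ representing an element of $\Delta$. It is a central extension of $\Delta$ by $\pm1$. A real place of $k$, once extended to $\bar k$, embeds $\widetilde\Delta$ in $\mathrm{SL}_2(\RR)$ if $B$ splits there, and in $\mathrm{SU}(2)$ otherwise.

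Suppose that $k$ has class number one, and let $R$ be the set of primes ramified in $B$. We recall the following from \cite{Bo} and \cite{Vi}. Every lattice in $B^+/k^*$ lies in the normaliser $\Lambda$ of an Eichler order $\OO$ of squarefree level. Let $S$ be the set of primes dividing the level. If $S=\emptyset$, then $\Lambda$ is a maximal lattice. Up to squares, the reduced norms of the elements of $B^*$ normalising $\OO$ are the $(R\cup S)$-units that are positive at the ramified real places. In particular, if $\Lambda^1=\OO^1/\{\pm1\}$ is the norm one group, then $\Lambda/\Lambda^1$ is the group of totally positive $(R\cup S)$-units modulo squares. The volume formula is
\begin{equation}\label{vol}
\chi(\Lambda)=\frac{|\zeta_k(-1)|}{2^{d-1}\tau}\prod_{\pP\in R}\frac{N\pP-1}{2}\prod_{\pP\in S}\frac{N\pP+1}{2},
\end{equation}
where $\tau$ is the index in $\{\pm1\}^d$ of the group of signs of $(R\cup S)$-units. If $d=2$, all maximal orders are conjugate.

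We shall use the following fields of class number one. In all of them except $\QQ(\sqrt3)$, the units take all signs.
\[
\begin{array}{|c||c|c|c|c|c|c|}
\hline
k&\QQ(\sqrt5)&\QQ(\sqrt2)&\QQ(\sqrt3)&\QQ(\sqrt{17})&k_{49}&k_{1957}\\ \hline
|\zeta_k(-1)|&1/30&1/12&1/6&1/3&1/21&2/3\\ \hline
\end{array}
\]
Here $k_{49}=\QQ(\cos(2\pi/7))$ and $k_{1957}=\QQ[t]/(t^4-4t^2-t+1)$.

\begin{lem}\label{small}
If $k=\QQ(\sqrt5)$, every lattice $\Delta\subset B^+/k^*$ has $\chi(\Delta)\ge1/20$. If $k=\QQ(\sqrt3)$, then $\chi(\Delta)\ge1/24$. In each case, equality determines $B$, and it determines $\Delta$ up to conjugation in $\Aut(\HH^2)$.
\end{lem}

\begin{proof}
The set $R$ is nonempty and has even cardinality. The primes of $\QQ(\sqrt5)$ have norms $4,5,9,\dots$, so \eqref{vol} is least exactly when $S=\emptyset$ and $R$ has norms $4,5$. The primes of $\QQ(\sqrt3)$ have norms $2,3,11,\dots$, and $\tau\le2$. If $R$ contains a prime of norm at least $11$, then $\chi(\Lambda)\ge5/48$. Otherwise $R$ has norms $2,3$ and $\tau=1$, so $\chi(\Lambda)\ge1/24$, with equality only for $S=\emptyset$. Uniqueness follows because maximal orders are conjugate and are normalised by elements whose norms have arbitrary signs.
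\end{proof}

By a theorem of Margulis \cite{Ma}, $H^1(\Gamma,W)=0$ for every finite-dimensional complex representation $W$. Hodge theory and Serre duality then give
\begin{equation}\label{van}
H^1(X,T_X)=0,\qquad H^1(X,K\otimes E)=0\quad\text{for every flat unitary bundle }E .
\end{equation}
For the first statement, take for $W$ the adjoint representation and apply \cite{MM}.

Write $\Omega^1_X=L_1\oplus L_2$, where $L_1$ and $L_2$ are spanned by the differentials $dz$ and $dw$ of the coordinates of $\HH^2$. Then $K=L_1+L_2$, $L_i^2=0$ and $L_1L_2=4$. We say that a divisor has \emph{class $(m,l)$} if it is numerically equivalent to $\frac12(mL_1+lL_2)$. Its square is then $2ml$ and its canonical degree is $2(m+l)$.

\begin{lem}\label{class}
The class $(m,l)$ of a curve on $X$ consists of positive integers.
\end{lem}

\begin{proof}
The product of the two standard automorphy factors $cz+d$ of $\widetilde\Gamma$ is trivial on $-1$, so it defines a square root of $K$. (For Shavel's surfaces, compare \cite{CCCK}.) Hence $H^2(X,\ZZ)$ modulo torsion is a hyperbolic plane. In a suitable isotropic basis, $L_i=x_i\ell_i$ with $x_1,x_2$ positive and even and $x_1x_2=4$. So $x_1=x_2=2$, and $m,l$ are integers.

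The classes $L_i$ are represented by positive multiples of the two area forms, so $m,l\ge0$. If an irreducible curve had degree $0$ on $L_2$, it would be the quotient of some $\HH\times\{w_0\}$ by its stabiliser in $\Gamma$. The second projection embeds this stabiliser in $\mathrm{SO}(2)$, so it is abelian and cannot act cocompactly. The same holds for $L_1$.
\end{proof}

At a point $p\in X$ we use disc coordinates $z,w$ on the two factors, centred at $p$. For positive integers $(u,v)$, called \emph{weights}, let $\ord_pf$ be the least value of $ui+vj$ over the monomials $z^iw^j$ of $f$. The substitution $z=x^u$, $w=y^v$ shows that local intersection numbers satisfy
\begin{equation}\label{bez}
I_p(f,h)\ge\frac{\ord_pf\cdot\ord_ph}{uv}.
\end{equation}
The next lemma is a consequence of the tangency formula for foliations \cite{Br}.

\begin{lem}\label{tang}
Let $D$ be a reduced curve of class $(m,l)$, with local equations $f$. Then $\sum_pI_p(f,\partial f/\partial z)=2l(m+1)$. In particular, if $\ord_{p_i}f\ge\mu_i\ge u_i$ at distinct points $p_i$ with weights $(u_i,v_i)$, then
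\[
\sum_i\frac{\mu_i(\mu_i-u_i)}{u_iv_i}\le 2l(m+1).
\]
\end{lem}

\begin{proof}
The forms $(\partial f/\partial z)\,dz$ glue to a section of $(\OO_X(D)\otimes L_1)|_D$, a bundle of degree $2ml+2l$. If this section vanished on a component of $D$, so would $dw$, contrary to Lemma \ref{class}. This gives the equality. The inequality follows from \eqref{bez}, since differentiation in $z$ lowers the order by at most $u_i$.
\end{proof}

\section{Generalities on fixed points}

Put $V=H^0(X,K\otimes L_1)$. The bundle $K\otimes L_1$ is Serre dual to a summand of $T_X$, so it has no higher cohomology by \eqref{van}. Riemann--Roch gives $\dim V=3$. The divisor of a nonzero element of $V$ has class $(4,2)$. By Lemma \ref{class}, it is either reduced or twice an irreducible curve of class $(2,1)$.

The stabiliser in $\Aut^+(X)$ of a point lifts to a finite subgroup of $B^+/k^*$ fixing a point of $\HH^2$. So it is cyclic and acts faithfully on the fibres of both $L_1$ and $L_2$. Let $g\in\Aut^+(X)$ have order $n\ge2$. By the topological Lefschetz formula, $g$ has exactly four fixed points $p_1,\dots,p_4$. \emph{Every nontrivial power of $g$ therefore has the same fixed points as $g$.}

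At $p_i$ we have $g^*z=a_iz$ and $g^*w=b_iw$, with $a_i,b_i$ primitive $n$-th roots of unity. Let $N$ be a $g$-linearised line bundle, and let $g^*$ act on its fibre at $p_i$ by $\nu_i$. The holomorphic Lefschetz formula \cite{AB} reads
\begin{equation}\label{lef}
\sum_j(-1)^j\Tr(g^*\mid H^j(X,N))=\sum_{i=1}^4\frac{\nu_i}{(1-a_i)(1-b_i)} .
\end{equation}
For $N=\OO_X,L_1,L_2,K$, the left side is $1,-1,-1,1$. Put $c(x)=(1+x)/(1-x)$, so that $c(x^{-1})=-c(x)$. The first three cases give
\begin{equation}\label{cot}
\sum_ic(a_i)=\sum_ic(b_i)=\sum_ic(a_i)c(b_i)=0 .
\end{equation}
Comparing $N=K\otimes L_1$ with $N=K$ gives
\begin{equation}\label{trV}
\Tr(g^*\mid V)=1-\sum_i\frac{a_ib_i}{1-b_i}.
\end{equation}

\begin{prop}\label{data}
We have $\dim V^g=1$. There are an integer $q$ prime to $n$ and a numbering of the fixed points such that
\[
b_1=a_1^q,\quad b_3=a_3^{-q},\quad (a_2,b_2)=(a_1^{-1},b_1^{-1}),\quad (a_4,b_4)=(a_3^{-1},b_3^{-1}).
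\]
The field $k$ contains $\QQ(\cos(2\pi/n))$, and $\rho_1,\rho_2$ agree on this subfield only if $q\equiv\pm1\pmod n$.
\end{prop}

\begin{proof}
Choose an automorphism $\phi$ of $\overline{\QQ}$ with $\rho_2=\phi\rho_1$, and let it raise $n$-th roots of unity to the power $q$. Let $x\in B^+$ represent a lift of $g$ fixing a point above $p_i$. The element $\Trd(x)^2/\Nrd(x)-2$ of $k$ has images $a_i+a_i^{-1}$ and $b_i+b_i^{-1}$ under $\rho_1$ and $\rho_2$. This proves the last assertion and shows that $b_i=a_i^{\pm q}$.

Write $a_i=b_i^{s_i}$ with $0<s_i<n$. Then $s_i\in\{s,n-s\}$, where $s$ is the inverse of $q$ modulo $n$. Sum \eqref{trV} over the nontrivial powers of $g$, using
\[
\sum_{\zeta^n=1,\ \zeta\ne1}\frac{\zeta^{s_i+1}}{1-\zeta}=s_i-\frac{n-1}2 .
\]
We obtain $\dim V^g=3-\frac1n\sum s_i$. This settles the case $n=2$.

For $n\ge3$, let $e$ of the $s_i$ be equal to $s$. Then $n$ divides $2e-4$. So either $e=2$, or $n=4$ and all $s_i$ are equal. In the second case $\sum c(a_i)c(b_i)=\pm4$, contrary to \eqref{cot}. Hence $e=2$ and $\dim V^g=1$.

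Number the points so that $b_i=a_i^q$ for $i=1,2$. Applying $\phi$ to $\sum c(a_i)=0$ gives $c(b_1)+c(b_2)=c(b_3)+c(b_4)$. Both sides vanish by \eqref{cot}. So $b_2=b_1^{-1}$ and $b_4=b_3^{-1}$.
\end{proof}

We say that $g$ has \emph{type} $(n,q)$. Renumbering replaces $q$ by $-q$, and exchanging the factors of $\HH^2$ replaces $q$ by its inverse modulo $n$.

\begin{cor}\label{so3}
The group $G=\Aut^+(X)$ embeds in $\mathrm{SO}(3)$.
\end{cor}

\begin{proof}
By \eqref{trV} and Proposition \ref{data}, the character of $V$ is real, and $1$ is a simple eigenvalue of every $g\ne1$. So $V$ is faithful and has trivial determinant. If $V$ is not realisable over $\RR$, it is the sum of a trivial and an irreducible symplectic representation. Then $G$ is a non-abelian subgroup of $\mathrm{SU}(2)$, and so contains $-1$. Each $g$ lies in a cyclic group containing $-1$, and hence fixes the four fixed points of $-1$. This is impossible, as stabilisers are cyclic.
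\end{proof}

\begin{lem}\label{std}
Suppose that $n$ is prime, or $n\in\{6,10\}$, or $(n,q)=(9,2)$. Then we can number the points so that moreover $a_3=a_1$. The eigenvalues of $g^*$ on $V$ are $a_1^{-1},1,a_1$.
\end{lem}

\begin{proof}
Put $a=a_1$ and $a_3=a^t$. We must show that $t\equiv\pm1\pmod n$, which is clear for $n=2,6$. By \eqref{cot},
\[
c(a)c(a^q)=c(a^t)c(a^{tq}).
\]
If $n$ is an odd prime, multiply by $(1-a)^2$ and reduce modulo $1-a$. This gives $4/q=4/(t^2q)$ in $\FF_n$, as required. For $n=10$, apply this to $g^2$. For $(n,q)=(9,2)$, the values $t=\pm2$ and $t=\pm4$ are excluded because $\cot20^\circ\cot40^\circ$ differs from both $\cot40^\circ\cot80^\circ$ and $\cot80^\circ\cot160^\circ$. Formula \eqref{trV} now gives $g^j$ the trace $a^{-j}+1+a^j$.
\end{proof}

We write $f_0$ for a generator of $V^g$. In the situation of Lemma \ref{std}, we write $f_{\pm1}$ for eigenvectors with eigenvalues $a_1^{\pm1}$. Call weights $(u,v)$ \emph{admissible} at $p_i$ if $b_i^u=a_i^v$.

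Suppose that $f\in V$ is nonzero and $g^*f=a_i^ef$, with $e\in\{-1,0,1\}$. Expand $f$ at $p_i$ in the frame $dz^2\,dw$. A monomial $z^\alpha w^\beta$ can occur only if $a_i^{\alpha+2}b_i^{\beta+1}=a_i^e$. For admissible weights, raising this to the power $u$ gives
\begin{equation}\label{ord}
\ord_{p_i}f\in n-(2-e)u-v+n\ZZ_{\ge0}.
\end{equation}

\section{Quaternionic fake quadrics with large automorphism groups}

In this section $\Lambda$ is the normaliser of a maximal order $\OO$. Suppose that $\Lambda\to G$ is a surjection with torsion-free kernel $\Gamma$ and that $\chi(\Lambda)=1/|G|$. Then $X=\Gamma\backslash\HH^2$ is a fake quadric, and $\Aut^+(X)=G$ because $\Lambda$ is maximal.

\subsection{Fake quadrics with dihedral groups}

The groups $\DD_2$ and $\DD_4$ are obtained in \cite[Section 4]{DR}. We use the local method of that paper for the others. The surfaces below with $\DD_6,\DD_8,\DD_{10}$ and $\DD_{12}$ are taken from there.

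Let $\pP\in R$ have norm $N$ and residue characteristic $p$, and let $\mathfrak P$ be the maximal ideal of $\OO_\pP$. There is a homomorphism
\[
\varphi_N:\Lambda\longrightarrow B_\pP^*/k_\pP^*(1+\mathfrak P)\cong(\FF_{N^2}^*/\FF_N^*)\rtimes\ZZ/2=\DD_{N+1},
\]
whose kernel lies in a pro-$p$ group. Let $\varepsilon_N:\Lambda\to\ZZ/2$ be the parity of the valuation of the reduced norm at $\pP$. An element maps to a reflection exactly when $\varepsilon_N\ne0$. A unit of $\OO_\pP$ maps to the square of a rotation exactly when its norm is a square modulo $\pP$. By strong approximation, $\Lambda^1$ maps onto the squares of the rotations, simultaneously for all $\pP\in R$.

\begin{prop}\label{dih}
Each row below defines a fake quadric with $\Aut^+(X)=G$.
\[
\begin{array}{|c|c|c|c|}
\hline
G&k&\text{Norms in }R&\Lambda\to G\\ \hline\hline
\DD_3&k_{49}&29&\varphi_{29},\text{ followed by }\DD_{15}\to\DD_3\\ \hline
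\DD_5&\QQ(\sqrt5)&4,\ 9&\varphi_4\\ \hline
\DD_6&\QQ(\sqrt2)&2,\ 9&(\varphi_2,\varepsilon_9)\\ \hline
\DD_7&k_{49}&13&\varphi_{13}\\ \hline
\DD_8&\QQ(\sqrt2)&2,\ 7&\varphi_7\\ \hline
\DD_{10}&\QQ(\sqrt5)&4,\ 5&(\varphi_4,\varepsilon_5)\\ \hline
\DD_{12}&\QQ(\sqrt3)&2,\ 3&(\varphi_2,\varphi_3)\\ \hline
\end{array}
\]
\end{prop}

\begin{proof}
In each row $\tau=1$, and \eqref{vol} gives $\chi(\Lambda)=1/|G|$.

We first find the images. Over $k_{49}$, the image of $\varphi_N$ is generated by the squares of the rotations and one reflection, so it is $\DD_{15}$ or $\DD_7$. In the rows $\DD_5$, $\DD_6=\DD_3\times\ZZ/2$ and $\DD_{10}=\DD_5\times\ZZ/2$, every rotation in the target of $\varphi_N$ is a square, and the two parities are independent. So the map is onto. It is also onto in the row $\DD_8$, because $2+\sqrt2$ is a non-square modulo each prime above $7$.

In the last row, $\Lambda/\Lambda^1$ is generated by elements of norms $2+\sqrt3$ and $3+\sqrt3$. The first norm is a unit and a non-square modulo $\sqrt3$. So the first element and $\Lambda^1$ generate the rotation group $\ZZ/3\times\ZZ/4$. The second element maps to a pair of reflections. Hence the image is $\DD_{12}$.

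Now let $\gamma$ be an element of prime order $\ell$ in the kernel. In the last row we would have both $\ell=2$ and $\ell=3$. In the rows $\DD_3,\DD_7,\DD_8$ we would have $\ell\in\{5,29\}$, $\ell=13$, $\ell=7$ respectively, but $\cos(2\pi/\ell)\notin k$. In the remaining rows $\ell=2$, and $\gamma$ has norm $1$ or, for $\DD_5$ only, norm $3$. Then $k(\sqrt{-1})$ or $k(\sqrt{-3})$ embeds in $B$. This is impossible, since the primes of norms $5$ and $9$ split in the first field, and the prime of norm $4$ splits in the second.
\end{proof}

\subsection{A fake quadric with automorphism group \boldmath$\fA_4$}

Let $k=k_{1957}$ and let $B$ be ramified exactly at two real places. Then $\Lambda=\Lambda^1$ and $\chi(\Lambda)=1/12$. The prime $(t-1)$ has norm $3$ and completion $\QQ_3$. By strong approximation, reduction modulo this prime maps $\Lambda$ onto $\mathrm{PSL}_2(\FF_3)=\fA_4$. The kernel embeds in the principal congruence subgroup of level $3$ of $\mathrm{SL}_2(\ZZ_3)$, which is torsion-free.

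\subsection{A fake quadric with automorphism group \boldmath$\fS_4$}

Let $k=\QQ(\sqrt{17})$ and let $\pi,\pi'=(5\pm\sqrt{17})/2$ be the roots of $t^2-5t+2$. Let $B$ be ramified exactly at $\pP=(\pi)$ and $(\pi')$. This is one of the two classes for which the existence of a fake quadric is left open in \cite{Dz}. We have $\chi(\Lambda)=1/24$, and the norms of elements of $\Lambda$ are $1,\pi,\pi',2$ up to squares.

Identify $\OO_\pP$ with the Hurwitz order over $\ZZ_2$. The group
\[
Q=B_\pP^*/\QQ_2^*(1+2\OO_\pP)
\]
has order $24$. Modulo scalars, the Hurwitz units and $1+i$ generate a copy of $\fS_4$. It injects into $Q$, because $i$ has nontrivial image and lies in every nontrivial normal subgroup of $\fS_4$. Thus $Q=\fS_4$. By strong approximation $\Lambda^1$ maps onto $\fA_4$, and an element of norm $\pi$ maps outside $\fA_4$. So $\Lambda\to Q$ is onto.

The kernel lies in a pro-$2$ group. Suppose it contains an involution, represented locally by $1+2y$ with $y\in\OO_\pP$. This element has trace zero, so $\Trd y=-1$ and $y$ is a unit. Hence
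\[
\Nrd(1+2y)=4\Nrd y-1\equiv3\pmod 8 .
\]
But the only available norms of even valuation are $1$ and $\pi'$, and $\pi'\equiv7\pmod 8$ in $k_\pP=\QQ_2$. So the kernel is torsion-free.

\subsection{Automorphisms exchanging the factors}

The following is an instance of the Galois criterion in \cite[Section 2]{LSV}.

\begin{prop}\label{swapex}
For the surfaces with groups $\DD_6,\DD_{10},\DD_{12}$ in Proposition \ref{dih}, the group $\Aut(X)$ has order $24,40,48$ respectively.
\end{prop}

\begin{proof}
The nontrivial automorphism of $k$ fixes each prime of $R$, so it extends to a ring automorphism $\iota$ of $B$. Since maximal orders are conjugate, we may assume that $\iota(\OO)=\OO$. On $B\otimes_\QQ\RR=M_2(\RR)^2$ it has the form
\[
(x_1,x_2)\mapsto(h_1x_2h_1^{-1},\,h_2x_1h_2^{-1}).
\]
After composing with conjugation by an element normalising $\OO$ whose norm has suitable signs, we have $\det h_1,\det h_2>0$. Then $\iota$ is induced by the automorphism $(z,w)\mapsto(h_1w,h_2z)$ of $\HH^2$. It preserves $\Lambda$ and the kernels of the maps $\varphi_N$ and $\varepsilon_N$, so it normalises $\Gamma$.
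\end{proof}

\section{Computation of the possible groups}

\subsection{The order of an automorphism}

Let $g\in\Aut^+(X)$ have type $(n,q)$.

\begin{lem}\label{key}
Let $u,v$ be positive integers with $v\equiv\pm qu\pmod n$ and $n\ge4u+v$. Then
\begin{equation}\label{ineq}
(n-2u-v)(n-4u-v)\le12uv .
\end{equation}
\end{lem}

\begin{proof}
The weights are admissible at two fixed points. At both, $f_0$ has order at least $\mu=n-2u-v$ by \eqref{ord}. If its divisor is reduced, Lemma \ref{tang} gives $2\mu(\mu-u)\le20uv$. If the divisor is $2C$, the same lemma applied to $C$ gives $\mu(\frac\mu2-u)\le6uv$. Each inequality implies \eqref{ineq}.
\end{proof}

\begin{prop}\label{orders}
We have $n\le8$, $n=10$ or $n=12$. For $n=8,10,12$ we have $q\equiv\pm3,\pm3,\pm5$ respectively.
\end{prop}

\begin{proof}
Taking $u=v=1$ in \eqref{ineq} excludes $q\equiv\pm1$ for $n\ge8$. This gives the second assertion.

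By Minkowski's theorem there are positive integers $u,v$ with $v\equiv\pm qu\pmod n$ and $s=u+v\le\sqrt{2n}$, provided $n>2$. Exchanging the factors if necessary, we assume $u\le v$. If $n\ge29$ or $n\in\{23,24\}$, then $n/s>2+\frac12\sqrt{13}$. It follows that
\[
(n-2u-v)(n-4u-v)\ge(n-\tfrac32s)(n-\tfrac52s)>3s^2\ge12uv,
\]
contrary to \eqref{ineq}.

After passing to powers of $g$, it remains to exclude the following types. We list $q$ up to sign and inversion, and omit $q=1$.
\[
\begin{array}{|c||c|c|c|c|c|c|}
\hline
n&9&11&13&14&15&16\\ \hline
q&\mathbf2&2,\mathbf3&2,3,\mathbf5&3&2,4&3,7^*\\ \hline\hline
n&17&19&20&21&25&\\ \hline
q&2,3,4,5&2,3,4,8^*&3,9^*&2,4,8&2,3,4,7,9&\\ \hline
\end{array}
\]
For the unmarked entries, $(u,v)=(1,q)$ violates \eqref{ineq}. It is enough to check this for the largest unmarked $q$ for each $n$. For the starred types $(16,7)$, $(19,8)$, $(20,9)$, the weights $(2,2)$, $(2,3)$, $(2,2)$ respectively violate \eqref{ineq}.

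For the three bold entries, Lemma \ref{std} applies and we use the divisor $D$ of $f_1$. In \eqref{ord} we have $e=1,-1,1$ at $p_1,p_2,p_3$. We take the weights $(1,q)$ at $p_1$ and $p_2$, and the weights shown below at $p_3$.
\[
\begin{array}{|c|c|c|c|c|c|}
\hline
(n,q)&\text{At }p_3&\ord D\ge&\text{Sum for }D&\ord C\ge&\text{Sum for }C\\ \hline\hline
(9,2)&(1,7)&6,4,1&15+6+0&3,2,5&3+1+20/7\\ \hline
(11,3)&\text{not used}&7,5&14+20/3&9,8&>24\\ \hline
(13,5)&(2,3)&7,5,8&42/5+4+8&10,9,4&>18\\ \hline
\end{array}
\]
The sums are those of Lemma \ref{tang}. In each row the sum for $D$ exceeds $20$. So $D$ is not reduced, and $D=2C$ with $C$ of class $(2,1)$. The orders of $D$ are then even, so by \eqref{ord} every odd bound can be raised by $n$. This gives the bounds shown for $C$. The sum for $C$ exceeds $6$, contrary to Lemma \ref{tang}.
\end{proof}

\begin{rem}
For $n=10$, the quotient $X/\langle g\rangle$ therefore has singularities $4A_{10,3}$, and its minimal resolution has $c_1^2=-4$ and $c_2=16$. This corrects the row $\ZZ/10$ in Theorem B of the arXiv version of \cite{DR}. There this case is discarded by counting two exceptional curves over each point instead of three.
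\end{rem}

\subsection{The icosahedral group}

\begin{prop}\label{A5}
The group $\Aut^+(X)$ is not isomorphic to $\fA_5$.
\end{prop}

\begin{proof}
Suppose that $G=\Aut^+(X)=\Delta/\Gamma$ is $\fA_5$. Stabilisers are cyclic, so \emph{every $G$-orbit in $X$ has at least $12$ points}.

\emph{Step 1. The elements of order $5$ have type $(5,2)$.} If the net $V$ had a fixed part, this would be an invariant irreducible curve of class $(m,1)$ with $m\le3$. By Lemma \ref{tang}, its points with $\partial f/\partial z=0$ would form a nonempty invariant set of at most $8$ points. So there is no fixed part, and two general members of the net meet properly, with intersection number $16$.

Suppose that $g$ has type $(5,1)$. By \eqref{ord}, the forms $f_{-1},f_0,f_1$ have multiplicities at least $1,2,3$ at $p_1$. Thus every pencil in the net has a base point at $p_1$ and a member singular there. The same holds along the orbit of $p_1$. This gives an intersection number of at least $24$, a contradiction.

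\emph{Step 2. We have $H^0(X,2K)^G=0$.} By \eqref{lef} and Lemma \ref{std}, the trace of $g\ne1$ on the nine-dimensional space $H^0(X,2K)$ is
\[
(a_1^{-1}+1+a_1)(b_1^{-1}+1+b_1).
\]
This is $1,0,-1$ for $g$ of order $2,3,5$. So the invariants have dimension $(9+15-24)/60=0$. By Castelnuovo's criterion, the minimal resolution $Z$ of $Y=X/G$ is rational.

\emph{Step 3. The map $\Delta\to G$ lifts to a homomorphism from $\widetilde\Delta$ to $\widetilde G=\mathrm{SL}_2(\FF_5)$ that sends $-1$ to $-1$.} The $15$ involutions have $60$ fixed points in all, and these form two orbits. So $Y$ has two nodes, and its other singularities have local groups of odd order. The fundamental group of the smooth locus $Y^\circ$ is $\Delta$.

A quadratic character of $\Delta$ defines a double cover of $Z$ branched along $r\le2$ disjoint $(-2)$-curves. Half the branch divisor has square $-r/2$ and canonical degree $0$, so $4$ divides $r$. Hence $r=0$, and the character is trivial because $Z$ is simply connected.

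For the rest of this step, coefficients are in $\FF_2$. We have shown that $H^1(\Delta)=0$. Therefore $H^1(Y)=0$ and $H^3(Y)\cong H_1(Y^\circ)=0$. Since $e(Y)=4$, we get $\dim H^2(Y)=2$. The Leray spectral sequence of the map from the Borel construction $X\times_GEG$ to $Y$ gives an exact sequence
\[
0=H^1(\Delta)\to H^1(\ZZ/2)^{\oplus2}\to H^2(Y)\to H^2(\Delta)\to H^2(\ZZ/2)^{\oplus2}.
\]
By counting dimensions, the last map is injective. So a central extension of $\Delta$ by $\pm1$ is determined by its restrictions to the subgroups of order $2$. Both $\widetilde\Delta$ and the pullback of $\widetilde G$ restrict to $\ZZ/4$ on each such subgroup. They are therefore isomorphic.

\emph{Step 4. Conclusion.} The field $k$ contains $\sqrt5$, and $\chi(\Delta)=1/60$. By Lemma \ref{small} we have $d>2$, so $B$ ramifies at a real place. This place embeds $\widetilde\Delta$ in $\mathrm{SU}(2)$. By Step 3, the kernel of $\widetilde\Delta\to\widetilde G$ maps isomorphically onto $\Gamma$. Dividing $\HH^2\times\CC^2$ by this kernel gives a flat unitary bundle $E$ on $X$. It is $\widetilde G$-equivariant, with equivariantly trivial determinant.

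The bundle $E^*$ has no nonzero parallel section, and hence no nonzero holomorphic section. By \eqref{van} and Riemann--Roch, $W=H^0(X,K\otimes E)$ has dimension $2$. Since $\widetilde G$ is perfect, it acts trivially on $\wedge^2W$. By Step 2, the determinant map $\wedge^2W\to H^0(X,2K)$ is zero.

Thus $W$ generates a subsheaf of rank one of $K\otimes E$. Its double dual is a line bundle $M$, and $W$ defines a $G$-invariant pencil in $|M|$ without fixed part. Let $(m,l)$ be the class of $M$. A flat unitary bundle is semistable, so $MK\le K^2$, that is, $m+l\le4$. By Lemma \ref{class} we get $0<M^2\le8$. The base points of the pencil form a nonempty invariant set of at most $8$ points, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
A finite subgroup of $\mathrm{SO}(3)$ is cyclic, dihedral, $\fA_4$, $\fS_4$ or $\fA_5$. So the list follows from Corollary \ref{so3} and Propositions \ref{orders} and \ref{A5}. The examples are those of Section 4.
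\end{proof}

\subsection{The full automorphism group}

Put $G=\Aut(X)$ and $G^+=\Aut^+(X)$.

\begin{lem}\label{swap}
Let $\sigma\in G\setminus G^+$. Then $\sigma^2\ne1$. If $g\in G^+$ has type $(n,q)$ with $n\in\{8,10,12\}$ and $\sigma^{-1}g\sigma=g^t$, then $qt\equiv\pm1\pmod n$.
\end{lem}

\begin{proof}
The first assertion is contained in \cite[Section 3]{DR}. Indeed, $\sigma$ has Lefschetz number $2$. If it were an involution, it would have eigenvalues $1,-1$ at each fixed point. Its fixed locus would then be a disjoint union of smooth curves of genus at least $2$, and could not have Euler number $2$.

The eigenvalues of $g$ at $\sigma(p_1)$ are $(b_1^t,a_1^t)=(a_1^{qt},a_1^t)$. For $n=10$, Lemma \ref{std} gives $a_1^{qt}=a_1^{\pm1}$. For $n=8,12$ we have $q^2\equiv1$, so the second eigenvalue is the $q$-th power of the first. Hence $\sigma(p_1)\in\{p_1,p_2\}$, with the same conclusion.
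\end{proof}

\begin{prop}\label{full}
If $G\ne G^+$, then $G$ embeds in $\ZZ/4\times\DD_3$, $\ZZ/2\times F_{20}$ or $G_{48}$. If moreover $G^+=\DD_6,\DD_{10}$ or $\DD_{12}$, then $G$ is the first, second or third of these groups respectively.
\end{prop}

\begin{proof}
Suppose that $G^+$ is $\fA_4$ or $\fS_4$. These groups have trivial centre and automorphism group $\fS_4$. So either $G=G^+\times\ZZ/2$, or $G=\fS_4$ and $G^+=\fA_4$. In both cases there is an involution outside $G^+$, contrary to Lemma \ref{swap}. Hence $G^+$ is $\ZZ/n$ or $\DD_n$. Let $g$ generate the rotation subgroup, which is normal in $G$ when $n\ge3$.

If $n=8$, an element $\sigma\notin G^+$ acts on $g$ with $t=3$ or $5$. Then $\sigma^2$ centralises $g$, so it lies in $\langle g\rangle$. It also commutes with $\sigma$, so it lies in $\langle g^{1+t}\rangle$. Therefore $(\sigma g^j)^2=\sigma^2g^{(1+t)j}=1$ for some $j$, which is impossible.

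Let $P$ be a Sylow $2$-subgroup of $G$ and put $P^+=P\cap G^+$. All involutions of $P$ lie in $P^+$. This leaves the following possibilities:
\[
\begin{array}{|c||c|c|c|c|}
\hline
P^+&\ZZ/2&\ZZ/4&\DD_2&\DD_4\\ \hline
P&\ZZ/4&\ZZ/8\text{ or }Q_8&\ZZ/4\times\ZZ/2&\langle x,y\mid x^8=y^2=1,\ yxy=x^3\rangle\\ \hline
\end{array}
\]
For the last column, the centraliser in $P$ of a rotation of order $4$ is abelian of order $8$ and has a single involution. So it is a cyclic group $\langle x\rangle$. If $y$ is a reflection, then $\langle x^2,xy\rangle$ is non-abelian of order $8$ and has a single involution. So it is the quaternion group $Q_8$, and $(xy)^2=x^4$.

Now $G=O\rtimes P$, where $O$ is the odd part of $\langle g\rangle$. We go through the values of $n$.
\begin{itemize}
\item If $n\in\{1,2,4\}$, then $G=P$ embeds in $G_{48}$ or in $\ZZ/4\times\DD_3$.
\item If $n\in\{3,5,7\}$, then $G^+=\DD_n$ and $P=\ZZ/4$ acts faithfully on $O$. So $n=5$ and $G=F_{20}$.
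\item If $G^+=\ZZ/6$, then $G$ is $\ZZ/12$ or $\ZZ/3\rtimes\ZZ/4$, and both embed in $\ZZ/4\times\DD_3$. If $G^+=\DD_6$, the centraliser of $O$ in $P=\ZZ/4\times\ZZ/2$ has order $4$ and differs from $P^+$. So it is cyclic, and $G=\ZZ/4\times\DD_3$.
\item If $n=10$, then by Lemma \ref{swap} an element $\sigma\in P\setminus P^+$ acts on $O$ with order $4$. So $G^+=\DD_{10}$, $P=\langle\sigma\rangle\times\langle g^5\rangle$ and $G=\ZZ/2\times F_{20}$.
\item If $n=12$, the elements of $P\setminus P^+$ act with $t=5$ or $7$. Those of order $8$ centralise $g^3$, so they invert $O$. Those of order $4$ invert $g^3$, so they centralise $O$. Hence $G=G_{48}$ if $G^+=\DD_{12}$. Otherwise $G$ is one of the subgroups $\ZZ/3\rtimes\langle x\rangle$ and $\ZZ/3\times Q_8$ of $G_{48}$.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Every group in Theorem \ref{A} embeds in $\DD_7,\DD_8,\fS_4,\DD_{10}$ or $\DD_{12}$. Together with Proposition \ref{full}, this shows that $\Aut(X)$ embeds in one of the six groups. By Propositions \ref{swapex} and \ref{full}, the last three groups occur as $\Aut(X)$. The proof of Proposition \ref{full} shows that $G=G^+$ when $G^+$ is $\DD_7,\DD_8$ or $\fS_4$. So the examples of Section 4 realise the first three as well.
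\end{proof}

\begin{rem}
In particular $\ZZ/4\times\ZZ/2$, a group asked about in \cite{DR}, acts on a quaternionic fake quadric. Fake quadrics with this group are constructed by equations in \cite{Ri} and \cite{BR}, and examples are announced in \cite{Sz}.
\end{rem}

\section{Reconstruction of a surface from its automorphism group}

We now prove Theorem \ref{C}. Suppose that $|\Aut(X)|>24$. By Theorem \ref{A} and the proof of Proposition \ref{full}, the group $\Aut^+(X)=\Delta/\Gamma$ is $\DD_n$ with $n=10$ or $12$. Let $g$ be a rotation of order $n$. We number its fixed points so that its type is $(10,3)$ or $(12,7)$.

\begin{lem}\label{curves}
There is no $g$-invariant curve of class $(1,1)$. There is a $g$-invariant curve of class $(2,1)$, and its normalisation is a $\langle g\rangle$-cover of $\mathbb P^1$ with three branch points.
\end{lem}

\begin{proof}
Let $C$ be an invariant irreducible curve. Its normalisation $\widetilde C$ has genus at least $2$. Suppose that $\widetilde C/\langle g\rangle$ has genus $h$ and $r$ branch points, with $\beta_j$ points over the $j$-th one. These $\beta_j$ points all map to one fixed point of $g$, where they lower the genus by at least $\binom{\beta_j}2$. The Hurwitz and adjunction formulas give
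\[
0<n(2h-2+r)-\sum\beta_j\le C^2+KC-\sum\beta_j(\beta_j-1).
\]
Put $\delta=2h-2+r$, so that $\delta\ge1$ and $r\le\delta+2$. Since $\beta_j(2-\beta_j)\le1$, we get
\[
(n-1)\delta\le C^2+KC+2 .
\]
For class $(1,1)$ the right side is $8$, which is impossible. For class $(2,1)$ it is $12$, so $\delta=1$. An abelian cover cannot have exactly one branch point, so $h=0$ and $r=3$.

It remains to find a curve of class $(2,1)$. We estimate the intersection of $f_0$ and $f_1$ at $p_1$ and $p_2$ by \eqref{bez} and \eqref{ord}. For $n=10$, the weights $(1,3)$ give at least $(5\cdot6+5\cdot4)/3>16$. For $n=12$ we use $g^2$, which has type $(6,1)$. Its eigenvalues on $V$ are distinct, so its eigenvectors are also eigenvectors of $g$. The weights $(1,1)$ give at least $3\cdot4+3\cdot2>16$.

So the two divisors have a common component. They are distinct and each has at most two components, counted with multiplicity. Hence their common part is an invariant irreducible curve, and so is the rest of the divisor of $f_0$. Neither curve has class $(1,1)$, so both have class $(2,1)$.
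\end{proof}

\begin{lem}\label{field}
We have $k=\QQ(\sqrt5)$ if $n=10$, and $k=\QQ(\sqrt3)$ if $n=12$.
\end{lem}

\begin{proof}
Call this quadratic field $k_0$. By Proposition \ref{data} it lies in $k$, and $\rho_1,\rho_2$ restrict to its two different embeddings.

Lemma \ref{curves} gives a homomorphism from a triangle group to $\Delta$. Its image is generated by elements $\gamma_1,\gamma_2,\gamma_3$ of finite order, which lie over $\langle g\rangle$ and satisfy $\gamma_1\gamma_2\gamma_3=1$. The elements $\gamma_1$ and $\gamma_2$ do not commute. Otherwise the image would be finite, and $\widetilde C\to X$ would lift to $\HH^2$.

Lift the $\gamma_i$ to $\widetilde\Delta$ with product $1$. Their traces are $t_i=\xi^{j_i}+\xi^{-j_i}$, where $\xi$ is a primitive $2n$-th root of unity. The integer $j_i$ is even exactly when $\gamma_i^{n/2}=1$. Since $\Gamma$ is torsion-free, this happens exactly when $\gamma_i$ maps to a square in $\langle g\rangle$. So $j_1+j_2+j_3$ is even, and the trace of the commutator,
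\[
\kappa=t_1^2+t_2^2+t_3^2-t_1t_2t_3-2,
\]
lies in $k_0$.

The commutator of two non-commuting elliptic elements of $\mathrm{SL}_2(\RR)$ has trace greater than $2$. Thus $\rho_1(\kappa)>2$ and $\rho_2(\kappa)>2$, so every conjugate of $\kappa$ exceeds $2$. Traces in $\mathrm{SU}(2)$ are at most $2$. Hence $B$ splits at all real places, and $d=2$.
\end{proof}

\begin{lem}\label{char}
Let $\Delta_0\subset\Delta$ be the preimage of $\langle g\rangle$. Let $\eta$ be a character of $\Delta_0$ of finite order that is inverted by conjugation by $\Delta\setminus\Delta_0$. Then $\eta$ is trivial on $\Gamma$.
\end{lem}

\begin{proof}
Otherwise $\eta$ defines a nontrivial torsion line bundle $N$ on $X$, linearised for $g$. By \eqref{van} and Riemann--Roch, $H^0(X,K\otimes N)$ is spanned by one section $f$. Write $g^*f=\theta f$.

A reflection in $\DD_n$ exchanges $p_1$ with $p_2$ and $p_3$ with $p_4$, and it inverts both $g$ and $\eta$. So the fibre eigenvalues of $N$ satisfy $\nu_1=\nu_2$ and $\nu_3=\nu_4$. By \eqref{lef} and \eqref{cot},
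\[
\theta=\frac{1+\lambda}2\,\nu_1+\frac{1-\lambda}2\,\nu_3,\qquad\lambda=c(a_1)c(b_1).
\]
For type $(12,7)$ we have $\lambda=1$, so $\theta=\nu_1$. For type $(10,3)$ we have $\lambda=\pm\sqrt5$. A real line meets the unit circle in at most two points, so in this case $\theta=\nu_1=\nu_3$.

Consequently, at $p_i$ for $i=1,2$, the monomials $z^\alpha w^\beta$ of $f$ satisfy $a_i^{\alpha+1}b_i^{\beta+1}=1$. So $f$ has order at least $n-u-v$ there for admissible weights. Take the weights $(1,3)$ for $n=10$ and $(2,2)$ for $n=12$. The sum in Lemma \ref{tang} is then $20$ or $24$, whereas the bound for class $(2,2)$ is $12$. So the divisor of $f$ is not reduced. It is therefore twice an invariant curve of class $(1,1)$, contrary to Lemma \ref{curves}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
The two surfaces exist by Proposition \ref{swapex}. Let $X=\Gamma\backslash\HH^2$ and $X'=\Gamma'\backslash\HH^2$ both have $\Aut^+\cong\DD_n$, with $n=10$ or $12$. The normalisers of $\Gamma$ and $\Gamma'$ in $\Aut(\HH)^2$ have $\chi=1/(2n)$. By Lemmas \ref{field} and \ref{small}, we may assume that they are the same lattice $\Delta$.

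Let $\Delta_0'$ be the preimage of the rotation subgroup of $\Delta/\Gamma'$. Lemma \ref{char}, applied to the restriction to $\Delta_0$ of the nontrivial character of $\Delta/\Delta_0'$, gives $\Gamma\subset\Delta_0'$. The group $\Delta_0'$ contains an element of order $n$, because rotations have fixed points on $X'$. The image of this element in $\Delta/\Gamma$ also has order $n$, so $\Delta_0'=\Delta_0$.

Now apply Lemma \ref{char} to a faithful character of $\Delta_0/\Gamma'$. We get $\Gamma\subset\Gamma'$. Both groups have index $2n$ in $\Delta$, so they are equal.
\end{proof}

\end{document}
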